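\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\vals}{{\mathbf v}}
\newcommand{\us}{{\mathbf u}}
\newcommand{\ys}{{\mathbf y}}
\newcommand{\gs}{{\mathbf g}}
\newcommand{\cs}{{\mathbf c}}
\newcommand{\Fs}{{\mathbf F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent {\em {#1:}}}{$\blacksquare$\vskip \belowdisplayskip}

\title{Near-Optimal Auctions with Ordered Bidders\\ in Every Downward-Closed Environment}
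\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct prior-free auctions for ordered bidders under an arbitrary
downward-closed feasibility constraint. A single truthful auction earns a
$1-\eps$ fraction of the optimal Bayesian revenue, less a polylogarithmic
multiple of the expected highest valuation, for all independent priors that are
ordered by virtual valuations or by stochastic dominance. The priors can be
irregular, and the constraint need not be symmetric or a matroid. A variant
approximates the optimal revenue within a factor $O(\log\log n)$ whenever no
single bidder dominates, and this factor is the best possible under stochastic
dominance. The main step shows that Myerson's auction can be perturbed so that its
revenue withstands adversarial changes to a few bids.
\end{abstract}

\section{Introduction}
\label{sec:intro}

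A seller who knows the distribution of every bidder's valuation can run the
optimal auction of Myerson~\cite{M81}, whatever the constraint on the sets of
bidders that can be served together. Prior-free auction design asks how much of
this revenue is available to a seller who does not know the distributions.
Goldberg et al.~\cite{G+06} began the subject with identical bidders and
unlimited supply, and Chen, Gravin, and Lu~\cite{CGL14} found the best competitive
ratio for that setting. Hartline and Roughgarden~\cite{HR08} described what one
should aim for in general. First find a benchmark, defined on every bid vector,
whose expectation is comparable to the optimal Bayesian revenue for each prior in
a given class. Then find an auction that competes with the benchmark input by
input. (See also~\cite{HJL20}.) This program has been carried beyond the original
setting in two separate directions.

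The first direction keeps the constraint simple and lets the bidders differ.
Leonardi and Roughgarden~\cite{LR12} assumed that the seller knows only an
ordering of the bidders from strongest to weakest. Koutsoupias, Leonardi, and
Roughgarden~\cite{KLR12} and Bhattacharya, Kulkarni, and Xu~\cite{BKX12} gave
digital goods auctions that are $O(1)$-competitive with the best monotone price
vector. The former paper also treats $k$ identical items, for priors whose ironed
virtual valuation functions are pointwise ordered; see~\cite{BKK20} for the
combined version. With unlimited supply, guarantees with an additive loss are
known for monotone prices~\cite{AH06} and for general classes of
prices~\cite{BBHM08}.

The second direction keeps the bidders identical and lets the constraint be any
downward-closed set system. Such systems include knapsack auctions and
combinatorial auctions with known single-minded bidders. Constant-factor auctions
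were given by Devanur, Hartline, and Yan~\cite{DHY15}, Ha and
Hartline~\cite{HH12}, and Chen, Gravin, and Lu~\cite{CGL15}. All of them work in
{\em permutation environments}, where bidders are assigned to their roles in the
set system uniformly at random. For a fixed downward-closed system,
Dhangwatnotai, Roughgarden, and Yan~\cite{DRY15} obtained a prior-independent
constant factor, assuming monotone hazard rates and at least two bidders with
each distribution.\footnote{A different literature learns near-optimal auctions
from many samples of every bidder's distribution~\cite{GN17,GHZ19,MR15}. Here the
seller sees one bid from each bidder and nothing else.}

This paper treats the two kinds of asymmetry together. The obstacle is that the
revenue of an optimal auction can be very fragile. Suppose the bidders form
groups of size $s$, only one group can be served, and each valuation is $1$ with
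a small probability $q$ and $2q$ otherwise. Myerson's auction serves a group with
the most high bids. If two groups tie for the lead with $s/2$ high bids each,
then every high bidder in the served group is pivotal and pays $1$. Now raise two
more bids in that group. Nobody is pivotal any longer, and the revenue falls from
more than $s/2$ to $2qs$. The revenue of an auction on one set of bids can thus
say little about its revenue on a nearly identical set, which undermines the
usual random sampling arguments. Running the optimal auction for an underestimate
of the prior is not safe either, because strong revenue monotonicity fails
outside matroids~\cite{CHMY23}.

\subsection{Our Results}

We carry out the program of~\cite{HR08} in every downward-closed environment.
Let there be $n$ bidders, let $v^{(1)}$ be the highest valuation, and let $\OPT$
be the optimal Bayesian revenue. For every $\eps>0$ we give one truthful auction,
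which knows only the constraint and the ordering, with expected revenue at least
\[
(1-\eps)\cdot\OPT-(\eps^{-1}\log n)^{O(1)}\cdot\E[v^{(1)}]
\]
for every pointwise ordered prior and every prior ordered by stochastic dominance
(Theorem~\ref{thm:large}). No regularity is assumed. So once the optimal revenue
is polylogarithmically larger than the highest valuation, the ordering is almost
as valuable to the seller as the prior itself. We know of no earlier guarantee of
this kind for general downward-closed systems, even with identically distributed
bidders.

For markets of any size, a second auction approximates $\OPT-2\E[v^{(1)}]$ within
a factor $O(\log\log n)$ (Theorem~\ref{thm:small}). Under stochastic dominance
this factor is optimal, and an additive loss of order $\log n\cdot\E[v^{(1)}]$ is
unavoidable in the first result, even for digital goods
(Theorem~\ref{thm:lower}). Both upper bounds extend to other public information
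about the bidders. With a partial order of width $w$, for example, the additive
loss grows by a factor $w$ and the approximation factor becomes
$O(\log\log n+\log w)$.

These Bayesian guarantees come from an input-by-input one. The {\em resilient
revenue} of an auction is what it earns after an adversary changes bids, plus a
fixed charge for each bid changed. Our benchmark is the best resilient revenue in
a family of slightly randomized Myerson auctions. A short argument shows that the
benchmark can be attained (Theorem~\ref{thm:leader}). The main technical result is
that it is meaningful: for every product prior, one such auction has expected
resilient revenue close to $\OPT$ (Theorem~\ref{thm:resilient}).

We use several known ideas. Our auctions are the $t$-level auctions of Morgenstern
and Roughgarden~\cite{MR15} with an added random cap. We account for payments by
random rebates, as Babaioff, Kleinberg, and Slivkins~\cite{BKS15} did in order to
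compute them implicitly. The new observation is that, under a product prior, the
rebates are independent given everything that the allocation rule sees, and so
cannot be steered by a few bids. To choose among auctions we combine Lipschitz
scores and noisy maximization~\cite{KV05,KNRS13,MT07} with consensus and
cross-checking~\cite{GH03,HH12}.

The results have two limitations. They are information-theoretic, and we do not
claim that our auctions run in polynomial time. Also, our lower bounds concern
stochastic dominance only. For pointwise ordered priors we do not claim that
$\log\log n$ is tight, and for identical items~\cite{KLR12} already gives a
constant.

\section{Preliminaries}
\label{sec:prelim}

There are $n\ge 2$ bidders with private valuations $v_i\ge 0$, and a public family
$\X$ of {\em feasible} sets of winners. Every subset of a feasible set is
feasible. We discard bidders who can never be served, so every singleton is
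feasible. For a nonnegative vector ${\mathbf a}$, let
\[
W({\mathbf a})=\max_{S\in\X}\sum_{i\in S}a_i .
\]
The function $W$ is monotone, positively homogeneous, and subadditive. We write
$v^{(1)}$ and $v^{(2)}$ for the two highest valuations, $\vals\wedge h$ for the
vector with entries $\min\{v_i,h\}$, and $\vals^{>h}$ for the vector with entries
$v_i\one[v_i>h]$.

All auctions are truthful and individually rational, so we identify bids with
valuations. The ones we construct are distributions over deterministic truthful
auctions. The ones we compare against need only be truthful in expectation. We
write $\A(\vals)$ for the expected revenue of the auction $\A$ on the profile
$\vals$. A {\em prior} $\Fs$ consists of independent distributions with finite
means. We write $q_i(p)=\Prb[v_i\ge p]$, and $\OPT(\Fs)$ for the supremum of
$\E[\A(\vals)]$ over all auctions $\A$.

The seller's information about the bidders is a family $\HH$ of at least two
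subsets of bidders. For a total order, $\HH$ consists of the $n+1$ prefixes.

\begin{definition}\label{def:ordered}
A prior is {\em ordered} if it has one of the following two properties.
\begin{itemize}
\item It is {\em stochastically ordered}: $\{i: q_i(z)\ge y\}\in\HH$ for all
$z,y>0$.
\item It is {\em pointwise ordered}: there are nondecreasing functions $p_i$ such
that, for all $c,z>0$, the price $p_i(c)\ge c$ maximizes $(p-c)q_i(p)$ over $p$,
and $\{i:p_i(c)\ge z\}\in\HH$.
\end{itemize}
\end{definition}

For a total order, the first property is stochastic dominance of each bidder over
the next. The second includes the condition of~\cite{KLR12}, by taking $p_i(c)$ to
be the larger of $c$ and the inverse of the ironed virtual valuation function at
$c$. For a partial order of width $w$, let $\HH$ consist of the sets that contain,
with each bidder, all stronger ones. Then $|\HH|\le(n+1)^w$ by Dilworth's theorem.
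More generally, $|\HH|\le (n+1)^d$ if $\HH$ has VC dimension $d$, as happens for
halfspaces over $d-1$ public attributes.

Until Section~\ref{sec:ceiling} we fix $\eps\in(0,\frac1{10}]$ and a
{\em ceiling} $h>0$ on prices. Valuations may exceed $h$. Set
\[
K=\Big\lceil\frac{\ln n}{\ln(1+\eps)}\Big\rceil,\qquad
\sigma=\frac{\eps}{K},\qquad D=2n(K+1),\qquad L=\frac{2h\ln D}{\sigma^2}.
\]
The {\em weights} are $c_0=0$ and $c_l=(1+\eps)^{l-1}h/n$ for $l\ge1$, so that
$c_K<h\le c_{K+1}$. For $\ys\in\{0,\ldots,K\}^n$, let
$\cs(\ys)=(c_{y_1},\ldots,c_{y_n})$. A {\em schedule} $P$ gives each bidder $i$
prices $P_{i,1}\le\cdots\le P_{i,K}$ with $P_{i,l}\in[c_l,h]\cup\{\infty\}$. We
put $P_{i,K+1}=\infty$ and $q_i(\infty)=0$. One should think of $P_{i,l}$ as the
valuation at which the ironed virtual value of bidder $i$ reaches $c_l$. Each
schedule defines the auction in Figure~\ref{fig:level}.

\begin{figure}[h]
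\hrule\medskip
\textbf{Input}: A valuation profile $\vals$ and a schedule $P$.
\begin{enumerate}
\item The {\em level} $g_i$ of bidder $i$ is the largest $l$ with
$P_{i,l}\le v_i$, or $0$ if there is none.
\item Draw independent {\em caps} $C_i$, equal to each of $1,\ldots,K-1$ with
probability $\sigma$ and to $K$ otherwise. Let $y_i=\min\{g_i,C_i\}$.
\item Among the feasible sets of bidders with $y_i\ge1$, serve one that maximizes
the sum of the weights $c_{y_i}$, breaking ties by a fixed order on sets. Let
$x_i(\ys)\in\{0,1\}$ indicate whether $i$ is served.
\item Charge each winner $i$ the price $P_{i,\tau}$, where $\tau$ is the least $l$
with $x_i(l,\ys_{-i})=1$.
\end{enumerate}
\caption{\textsf{The auction {\sc Capped Levels}, denoted $\A_P$.}\label{fig:level}}
\medskip\hrule
\end{figure}

The indicator $x_i(l,\ys_{-i})$ is nondecreasing in $l$. Hence bidder $i$ wins
exactly when $C_i\ge\tau$ and $v_i\ge P_{i,\tau}$, where $\tau$ does not depend on
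$v_i$. So $\A_P$ is truthful.

Let $d(\us,\vals)$ be the number of coordinates in which two profiles differ. The
{\em resilient revenue} of $P$ is
\[
\Psi_P(\vals)=\min_{\us}\big\{\A_P(\us)+L\cdot d(\us,\vals)\big\}.
\]
The minimum exists because $\A_P$ takes finitely many values. We have
$0\le\Psi_P(\vals)\le\A_P(\vals)$, and changing one bid changes $\Psi_P$ by at
most $L$. For a finite family $\Sch$ of schedules, the {\em resilient benchmark}
is
\[
\Res_\Sch(\vals)=\max_{P\in\Sch}\Psi_P(\vals).
\]
With unlimited supply, $\A_P$ just posts the prices $P_{i,1}$, and
$\Psi_P=\A_P$. If $\Sch$ consists of the schedules on a price grid that are
nonincreasing in $i$, then $\Res_\Sch$ is in that case a discretized monotone
price benchmark.

\section{The Resilient Leader Auction}
\label{sec:leader}

Our prior-free auction adds noise to the resilient revenue of each schedule and
runs the schedule with the highest score. A bidder who could have influenced this
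choice is not served. Figure~\ref{fig:leader} gives the details.

\begin{figure}[h]
\hrule\medskip
\textbf{Input}: A valuation profile $\vals$ and a finite family $\Sch$ of
schedules.
\begin{enumerate}
\item For each $P\in\Sch$, draw an independent exponential random variable $\xi_P$
with mean $L/\eps$.
\item The {\em leader} of a profile $\us$ is the schedule that maximizes
$\Psi_P(\us)+\xi_P$, with ties broken by a fixed order. Call bidder $i$
{\em settled} if all profiles $(b,\vals_{-i})$ have the same leader.
\item Run $\A_P$ on $\vals$, where $P$ is the leader of $\vals$. Cancel the sale
to, and the payment of, every winner who is not settled.
\end{enumerate}
\caption{\textsf{The auction {\sc Resilient Leader (RL)}.}\label{fig:leader}}
\medskip\hrule
\end{figure}

\begin{theorem}\label{thm:leader}
The {\sc RL} auction is feasible and truthful. On every profile $\vals$, its
expected revenue is at least
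\[
(1-2\eps)\cdot\Res_\Sch(\vals)-\frac{L}{\eps}\,(1+\ln|\Sch|).
\]
\end{theorem}

\begin{proof}
The winners form a subset of a feasible set. Whether $i$ is settled does not
depend on its bid. If it is not, it gets nothing. If it is, it faces a truthful
auction that does not depend on its bid. This proves the first claim.

Let $P^*$ be the leader of $\vals$, and let $E_P$ be the event that the score of
$P$ exceeds every other score by more than $2L$. One bid moves each score by at
most $L$, so on $E_P$ all bidders are settled. For every real $\theta$ we have
$\Prb[\xi_P>\theta+2L]\ge e^{-2\eps}\Prb[\xi_P\ge\theta]$. Conditioning on the
other noise variables therefore gives $\Prb[E_P]\ge e^{-2\eps}\Prb[P^*=P]$.
Payments are nonnegative, so the revenue is at least
\[
\sum_{P\in\Sch}\Prb[E_P]\cdot\A_P(\vals)\ge e^{-2\eps}\,\E[\Psi_{P^*}(\vals)].
\]
Finally, $\Psi_{P^*}(\vals)\ge\Res_\Sch(\vals)-\max_P\xi_P$, and
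$\E[\max_P\xi_P]\le(L/\eps)(1+\ln|\Sch|)$.
\end{proof}

\section{Justifying the Resilient Benchmark}
\label{sec:justify}

The example in the introduction suggests that resilient revenue could be far
smaller than revenue. In this section we show that the random caps prevent this.
We first say what it means for a schedule to be approximately right for a prior.
Set $\delta=\sigma^2/2$ and $\eta=h/(nK)$, and let
\[
\pi_i(c)=\sup_{0\le p\le h}\ \max\{p-c,0\}\cdot q_i(p)
\]
be the best profit from selling to bidder $i$ at cost $c$, using a price below the
ceiling.

\begin{definition}\label{def:fit}
A schedule $P$ {\em fits} the prior $\Fs$ if, for all $i$ and $1\le l\le K$,
\begin{align}
\pi_i(c_l)&\le\big((1+\delta)P_{i,l}-c_l\big)\,q_i(P_{i,l})+\eta
&&\text{if }P_{i,l}<\infty,\label{eq:fita}\\
\pi_i(c_l)&\le\E\big[v_i\one[v_i>h]\big]
&&\text{if }P_{i,l}=\infty.\label{eq:fitb}
\end{align}
\end{definition}

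\begin{theorem}\label{thm:resilient}
In every downward-closed environment, if $P$ fits $\Fs$ then
\[
\E[\Psi_P(\vals)]\ge(1-5\eps)\cdot\OPT(\Fs)-\E[W(\vals^{>h})]-L .
\]
\end{theorem}

The adversary in the definition of $\Psi_P$ sees all the valuations before it
chooses which bids to change. The proof controls it in three steps. We first
rewrite the revenue as a sum over the winners of a list price minus a rebate,
where neither term involves the thresholds. The rebates are independent given the
capped levels $\ys$, and the winners are a function of $\ys$. We can therefore
bound the winners' total rebate for all small changes of the bids at once. What
remains is essentially the weight $W(\cs(\ys))$, which a few bids cannot move
much, and which we compare with $\OPT(\Fs)$.

\subsection{Rebates}

Let $s_l=1-(l-1)\sigma$, so that $s_l=\Prb[C_i\ge l]$ for $1\le l\le K$. The
{\em rebate} of bidder $i$ is
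\[
r_i=\begin{cases}
s_{y_i+1}\,(P_{i,y_i+1}-P_{i,y_i})/\sigma & \text{if } 1\le y_i<g_i,\\
0&\text{otherwise.}
\end{cases}
\]
It depends only on $v_i$ and $C_i$, and it lies in $[0,h/\sigma]$. Rebates are
used only in the analysis.

\begin{lemma}\label{l:identity}
For every profile $\vals$, with the expectation taken over the caps,
\[
\A_P(\vals)=\E\Big[\sum_{i\,:\,x_i(\ys)=1}(P_{i,y_i}-r_i)\Big].
\]
\end{lemma}

\begin{proof}
Fix $i$ and the other bidders' caps. Let $\tau$ be the least level at which $i$
wins. If there is none, or if $g_i<\tau$, then $i$ contributes nothing to either
side. Otherwise its expected payment is $s_\tau P_{i,\tau}$. We have $y_i=l$ with
probability $\sigma$ for $\tau\le l<g_i$, and $y_i=g_i$ with probability
$s_{g_i}$. Since $s_l=s_{l+1}+\sigma$, its contribution to the right-hand side is
\[
\sum_{l=\tau}^{g_i-1}\big(s_lP_{i,l}-s_{l+1}P_{i,l+1}\big)+s_{g_i}P_{i,g_i}
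=s_\tau P_{i,\tau}.
\]
\end{proof}

From now on $\vals$ is drawn from a prior that $P$ fits. Let
$b_i(l)=\Prb[y_i=l]$. When this is positive, let $m_i(l)=\E[r_i\mid y_i=l]$. The
next lemma says that a list price minus the mean rebate is almost the weight.

\begin{lemma}\label{l:mean}
If $1\le l\le K$ and $b_i(l)>0$, then
\[
P_{i,l}-(1+\sigma)\,m_i(l)\ge c_l-2\sigma P_{i,l}-\frac{2\eta}{b_i(l)} .
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and write $q_l=q(P_l)$. The price $P_l$ is finite because
$b(l)>0$. We claim that
\begin{equation}\label{eq:mean}
m(l)\le(P_l-c_l)+\frac{\delta}{\sigma}P_l+\frac{\eta}{b(l)} .
\end{equation}
If $P_{l+1}=\infty$, then $m(l)=0$ and there is nothing to prove. Otherwise
\[
b(l)=s_lq_l-s_{l+1}q_{l+1}=s_{l+1}(q_l-q_{l+1})+\sigma q_l .
\]
The event $y=l<g$ has probability $\sigma q_{l+1}$, so
$b(l)m(l)=s_{l+1}(P_{l+1}-P_l)q_{l+1}$. Combining
$(P_{l+1}-c_l)q_{l+1}\le\pi(c_l)$ with~\eqref{eq:fita} gives
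\[
(P_{l+1}-P_l)q_{l+1}\le(P_l-c_l)(q_l-q_{l+1})+\delta P_lq_l+\eta .
\]
Multiply by $s_{l+1}\le1$, and use $s_{l+1}(q_l-q_{l+1})\le b(l)$ and
$q_l\le b(l)/\sigma$. This proves~\eqref{eq:mean}. The lemma follows because
$\delta/\sigma=\sigma/2$ and $1+\sigma\le2$.
\end{proof}

\subsection{Changing a few bids}

\begin{lemma}\label{l:corrupt}
$\E[\Psi_P(\vals)]\ge\E[W(\cs(\ys))]-2\sigma\,\E[W(\vals\wedge h)]-2h-h/\sigma^2$.
\end{lemma}

\begin{proof}
A {\em corruption} $\kappa$ consists of a set $T_\kappa$ of bidders and a new
value in $\{0,\ldots,K\}$ for each coordinate of $\ys$ in $T_\kappa$. There are at
most $(D/2)^t$ corruptions with $|T_\kappa|=t$. Let $\ys^\kappa$ be the result of
applying $\kappa$ to $\ys$. Let $S_\kappa$ be the set of bidders $i\notin T_\kappa$
with $x_i(\ys^\kappa)=1$. For fixed $\kappa$, this set is a function of $\ys$.
Define
\[
\Delta_\kappa=\sum_{i\in S_\kappa}\big(r_i-(1+\sigma)m_i(y_i)\big),
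\qquad
\Gamma=\ln\sum_\kappa D^{-|T_\kappa|}\exp\big(\sigma^2\Delta_\kappa/h\big).
\]

The pairs $(v_i,C_i)$ are independent. So, given $\ys$, the rebates are
independent with means $m_i(y_i)$. Also $\sigma^2r_i/h\in[0,\sigma]$, and
$e^z\le1+(1+\sigma)z$ on this interval. Hence
\[
\E\big[\exp(\sigma^2r_i/h)\mid\ys\big]\le\exp\big((1+\sigma)\sigma^2m_i(y_i)/h\big),
\]
and $\E[\exp(\sigma^2\Delta_\kappa/h)]\le1$ for every $\kappa$. Summing over
$\kappa$ gives $\E[e^\Gamma]\le\sum_{t\ge0}2^{-t}=2$, and so $\E[\Gamma]\le1$ by
Jensen's inequality. By the definition of $\Gamma$, for all $\kappa$
simultaneously,
\begin{equation}\label{eq:all}
\Delta_\kappa\le\frac{h}{\sigma^2}\big(\Gamma+|T_\kappa|\ln D\big).
\end{equation}

Now fix $\vals$, the caps, and any profile $\us$, and let $t=d(\us,\vals)$. With
the same caps, the capped levels of $\us$ are $\ys^\kappa$ for a corruption
$\kappa$ whose set $T_\kappa$ is the set of changed bids. Consider the sum in
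Lemma~\ref{l:identity} for the profile $\us$. Each bidder in $T_\kappa$
contributes at least $-h/\sigma$, and the other bidders have the same list prices
and rebates as under $\vals$. By Lemma~\ref{l:mean}, the sum is at least
\[
\sum_{i\in S_\kappa}\Big(c_{y_i}-2\sigma P_{i,y_i}-\frac{2\eta}{b_i(y_i)}\Big)
-\Delta_\kappa-\frac{th}{\sigma}.
\]
Weights are at most $h$, so
\[
\sum_{i\in S_\kappa}c_{y_i}\ge W(\cs(\ys^\kappa))-th\ge W(\cs(\ys))-2th .
\]
The set $S_\kappa$ is feasible and $P_{i,y_i}\le\min\{v_i,h\}$ on it, so its list
prices add up to at most $W(\vals\wedge h)$. We also have
$2h+h/\sigma+h\sigma^{-2}\ln D\le L$. Using~\eqref{eq:all}, the sum is therefore
at least $V-tL$, where
\[
V=W(\cs(\ys))-2\sigma W(\vals\wedge h)
-\sum_{i\,:\,y_i\ge1}\frac{2\eta}{b_i(y_i)}-\frac{h}{\sigma^2}\,\Gamma .
\]

The variable $V$ does not depend on $\us$. Averaging over the caps gives
$\A_P(\us)+L\,d(\us,\vals)\ge\E[V\mid\vals]$ for every $\us$, that is,
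$\Psi_P(\vals)\ge\E[V\mid\vals]$. It remains to average over $\vals$. The sum in
the third term of $V$ has expectation at most $2\eta nK=2h$, and $\E[\Gamma]\le1$.
\end{proof}

\subsection{Comparing with the optimal auction}

Let $U_z$ be the truthful auction that offers the price $z$ to everyone and serves
a largest feasible set of those who accept, with ties broken by a fixed order. For
$a\ge0$, $z>0$, and an integer $M\ge1$, summing a geometric series gives
\begin{equation}\label{eq:dyadic}
\min\{a,z\}\le2^{-M}z+\sum_{k=1}^M2^{-k}z\,\one[a\ge2^{-k}z].
\end{equation}
Take $z=h$ and $M=\lceil\log_2n\rceil\le K$. Then
$W(\vals\wedge h)\le h+\sum_{k=1}^MU_{2^{-k}h}(\vals)$, and therefore
\begin{equation}\label{eq:welfare}
\sigma\,\E[W(\vals\wedge h)]\le\eps\cdot\OPT(\Fs)+\sigma h .
\end{equation}

\begin{lemma}\label{l:opt}
$(1+\eps)\,\E[W(\cs(\gs))]\ge(1-\eps)\cdot\OPT(\Fs)-\E[W(\vals^{>h})]-3h$.
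\end{lemma}

\begin{proof}
Fix a bidder, drop its index, and write $q_j=q(P_j)$. Let $g(v)$ be the level of
the valuation $v$, and define
\[
\omega(v)=c_{g(v)+1}+\delta K\min\{v,h\}+v\,\one[v>h].
\]
We claim that for every price $p\ge0$,
\begin{equation}\label{eq:price}
p\,q(p)\le\E\big[\omega(v)\one[v\ge p]\big]+K\eta .
\end{equation}
For $p>h$ the last term of $\omega$ suffices. Let $p\le h$ and $l=g(p)+1$, so that
$P_j>p$ for all $j\ge l$. Then $p\,q(p)\le c_l\,q(p)+\pi(c_l)$. If $P_j$ is finite,
then~\eqref{eq:fita} and $(P_j-c_{j+1})q_j\le\pi(c_{j+1})$ give
\[
\pi(c_j)\le\pi(c_{j+1})+(c_{j+1}-c_j+\delta P_j)\,q_j+\eta .
\]
Apply this for $j=l,l+1,\ldots$ until reaching an index $j$ with $P_j=\infty$.
There, either $j\le K$ and~\eqref{eq:fitb} applies, or $j=K+1$ and $\pi(c_j)=0$.
We obtain
\[
p\,q(p)\le c_l\,q(p)+\sum_{j\ge l,\ P_j<\infty}(c_{j+1}-c_j+\delta P_j)\,q_j
+\E\big[v\one[v>h]\big]+K\eta .
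\]
Here $c_l\,q(p)+\sum_j(c_{j+1}-c_j)q_j=\E[c_{g(v)+1}\one[v\ge p]]$, and each
$P_jq_j$ is at most $\E[\min\{v,h\}\one[v\ge p]]$. This proves~\eqref{eq:price}.
By taking limits, it also holds with the event $v>p$ in place of $v\ge p$ on both
sides.

Consider any auction, and let $X_i(\vals)$ be the probability that it serves $i$.
By Myerson's characterization~\cite{M81}, for fixed $\vals_{-i}$ the function $X_i$
is a mixture of threshold functions of $v_i$, and the expected payment is at most
that of the same mixture of posted prices. By independence and~\eqref{eq:price},
the expected revenue is at most
\[
\E\Big[\sum_iX_i(\vals)\,\omega_i(v_i)\Big]+nK\eta
\le\E\big[W(\omega_1(v_1),\ldots,\omega_n(v_n))\big]+h .
\]
Since $c_{g+1}\le(1+\eps)c_g+h/n$ and $\delta K\le\sigma$, subadditivity of $W$
yields
\[
\OPT(\Fs)\le(1+\eps)\,\E[W(\cs(\gs))]+\sigma\,\E[W(\vals\wedge h)]
+\E[W(\vals^{>h})]+2h .
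\]
Now apply~\eqref{eq:welfare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resilient}]
Each bidder has $C_i=K$, and hence $y_i=g_i$, with probability at least $1-\eps$.
Considering a feasible set that attains $W(\cs(\gs))$ shows that
$\E[W(\cs(\ys))]\ge(1-\eps)\E[W(\cs(\gs))]$. As $1-\eps\ge(1-2\eps)(1+\eps)$,
Lemma~\ref{l:opt} gives
\[
\E[W(\cs(\ys))]\ge(1-3\eps)\cdot\OPT(\Fs)-\E[W(\vals^{>h})]-3h .
\]
Substitute this and~\eqref{eq:welfare} into Lemma~\ref{l:corrupt}. The additive
terms total at most $6h+h/\sigma^2\le L$.
\end{proof}

\subsection{Schedules for ordered bidders}

So far the prior has been arbitrary. The ordering is used only to keep the family
of schedules small.

\begin{lemma}\label{l:family}
There is a family $\Sch$ of schedules, depending only on $n$, $\HH$, $\eps$, and
$h$, such that every ordered prior is fit by a member of $\Sch$, and
\[
\ln|\Sch|=O\big(\eps^{-8}\log^6(n/\eps)\cdot\log|\HH|\big).
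\]
\end{lemma}

\begin{proof}
Let $\beta=1+\delta/3$. Let $G$ consist of $c_1,\ldots,c_K$ and the numbers
$c_1\beta^j\le h$ for integers $j\ge0$. Rounding a price $p\in[c_l,h]$ down to $G$
gives a number $z\ge c_l$ with $p\le\beta z$. Let $Y$ consist of
$1,\beta^{-1},\beta^{-2},\ldots$, up to and including the first term that is at
most $1/(2nK)$. Each of $K$, $|G|$, and $|Y|$ is $O(\eps^{-4}\log^3(n/\eps))$.

Suppose first that the prior is pointwise ordered. Let $P_{i,l}$ be $p_i(c_l)$
rounded down to $G$ if $p_i(c_l)\le h$, and $\infty$ otherwise. This is a schedule.
With $p=p_i(c_l)$ we have $\pi_i(c_l)\le(p-c_l)q_i(p)$, which
gives~\eqref{eq:fita} in the first case and~\eqref{eq:fitb} in the second. The
schedule is determined by the sets $\{i:P_{i,l}\ge z\}$ for $1\le l\le K$ and
$z\in G\cup\{\infty\}$, all of which lie in $\HH$. So at most $|\HH|^{K(|G|+1)}$
schedules arise in this way.

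Suppose next that the prior is stochastically ordered. For $z\in G$, let
$\hat q_i(z)$ be $q_i(z)$ rounded down to $Y\cup\{0\}$. Then
\[
\hat q_i(z)\le q_i(z)\le\beta\,\hat q_i(z)+\frac1{2nK}.
\]
Let $P_{i,l}$ be the largest maximizer of $(\beta z-c_l)\,\hat q_i(z)$ over
$z\in G\cap[c_l,h]$. Since $\hat q_i$ is nonincreasing, raising $l$ lowers this
objective by no more at a larger $z$ than at a smaller one. Hence $P_{i,l}$ is
nondecreasing in $l$, and $P$ is a schedule. Moreover,
\begin{align*}
\pi_i(c_l)&\le\max_{z\in G\cap[c_l,h]}(\beta z-c_l)\,q_i(z)\\
&\le\beta(\beta P_{i,l}-c_l)\,\hat q_i(P_{i,l})+\eta
\le\big((1+\delta)P_{i,l}-c_l\big)\,q_i(P_{i,l})+\eta ,
\end{align*}
which is~\eqref{eq:fita}. The schedule is determined by the sets
$\{i:q_i(z)\ge y\}\in\HH$ for $z\in G$ and $y\in Y$. So at most $|\HH|^{|G||Y|}$
schedules arise in this way. Let $\Sch$ consist of the schedules of both kinds.
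\end{proof}

We combine Theorems~\ref{thm:leader} and~\ref{thm:resilient}, using
$L/h=O(\eps^{-4}\log^3(n/\eps))$. A bidder whose valuation is always $0$
satisfies Definition~\ref{def:fit} for every schedule, which gives the last
sentence below.

\begin{corollary}\label{cor:main}
There is a number
$\Lambda=O\big(\eps^{-13}\log^9(n/\eps)\cdot\log|\HH|\big)$, independent of $h$
and at least $4$, such that for every ordered prior $\Fs$ the {\sc RL} auction
with the family of Lemma~\ref{l:family} has expected revenue at least
\[
(1-7\eps)\cdot\OPT(\Fs)-\E[W(\vals^{>h})]-\Lambda h .
\]
The same holds for every prior obtained from an ordered one by setting the
valuations of some bidders to $0$.
\end{corollary}

Because Theorem~\ref{thm:leader} holds on every input, this guarantee degrades
gracefully. If an adversary who sees the valuations replaces $t$ of the bids, it
drops by at most $tL$.

\section{Auctions Without a Known Ceiling}
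\label{sec:ceiling}

We now choose the ceiling from the bids, which gives auctions that need no
numerical information about the valuations. We then show that their losses cannot
be avoided.

\subsection{Reduction from unknown to known scale}

Both auctions in this subsection set aside a random set $Z$ of bidders, who
determine the ceiling and are not served. Let $\vals_{-Z}$ be the profile in which
their bids are replaced by $0$. Given $Z$ and the bids in $Z$, this profile is
drawn from a prior $\Fs_{-Z}$ to which Corollary~\ref{cor:main} applies. If the
ceiling is $0$ we sell nothing, and the bound of the corollary still holds because
revenue is at most welfare. If each bidder is in $Z$ independently with
probability $\theta$, then
\begin{equation}\label{eq:sample}
\E_Z[\OPT(\Fs_{-Z})]\ge(1-\theta)\cdot\OPT(\Fs).
\end{equation}
Indeed, one can run any auction for $\Fs$ with fresh random valuations for the
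bidders in $Z$, and then cancel their sales.

\begin{theorem}\label{thm:large}
For every downward-closed environment, every $\HH$, and every
$\eps\in(0,\frac1{10}]$, there is a truthful auction whose expected revenue, for
every ordered prior $\Fs$, is at least
\[
(1-8\eps)\cdot\OPT(\Fs)
-O\big(\eps^{-13}\log^9(n/\eps)\cdot\log|\HH|\big)\cdot\E[v^{(1)}].
\]
\end{theorem}

\begin{proof}
Put each bidder in $Z$ with probability $\eps$. Let $h$ be the highest bid in $Z$,
or $0$ if $Z$ is empty, and run the {\sc RL} auction on $\vals_{-Z}$. This is
truthful, and $h\le v^{(1)}$. Fix $\vals$ and list the bidders by decreasing
valuation. Those with $v_i>h$ come before the first member of $Z$, so their
expected number is at most $1/\eps$. Hence
$\E[W(\vals_{-Z}^{>h})]\le\E[v^{(1)}]/\eps$. The theorem follows from
Corollary~\ref{cor:main} and~\eqref{eq:sample}.
\end{proof}

For small markets we lower the ceiling until the additive loss is negligible. Only
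a few powers of two then separate the ceiling from the top valuations, and posted
prices cover that range. The auction is shown in Figure~\ref{fig:low}.

\begin{figure}[h]
\hrule\medskip
\textbf{Input}: A valuation profile $\vals$. Let $\Lambda$ be the number in
Corollary~\ref{cor:main} for $\eps=1/28$, and let $M=\lceil\log_2\Lambda\rceil$.

\smallskip
Put each bidder in $Z$ with probability $1/2$. Let $z$ be the second-highest bid
in $Z$, or $0$ if $|Z|<2$. Then run one of the following, chosen uniformly at
random. (If $z=0$, the first two sell nothing.)
\begin{enumerate}
\item The {\sc RL} auction on $\vals_{-Z}$, with $\eps=1/28$ and $h=2^{-M}z$.
\item The auction $U_{2^{-k}z}$ on $\vals_{-Z}$, with $k$ uniform in
$\{1,\ldots,M\}$.
\item A single-item Vickrey auction among all the bidders.
\end{enumerate}
\caption{\textsf{The auction {\sc Low Ceiling (LC)}.}\label{fig:low}}
\medskip\hrule
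\end{figure}

\begin{theorem}\label{thm:small}
The {\sc LC} auction is truthful. In every downward-closed environment and for
every ordered prior $\Fs$, its expected revenue is at least
\[
\frac{\OPT(\Fs)-2\,\E[v^{(1)}]}{16M},
\]
where $M=O(1+\log\log n+\log\log|\HH|)$.
\end{theorem}

\begin{proof}
Each of the three options is feasible and truthful. Let $R_1$, $R_2$, and
$R_3=\E[v^{(2)}]$ be their expected revenues. We have $\Lambda h\le z\le v^{(2)}$.
For a bidder with $v_i>h$, inequality~\eqref{eq:dyadic} gives
\[
v_i\le v_i\one[v_i>z]+2\sum_{k=1}^M2^{-k}z\,\one[v_i\ge2^{-k}z].
\]
Fix $\vals$ and list the bidders by decreasing valuation. The bidders outside $Z$
with $v_i>z$ come before the second member of $Z$, so their expected number is at
most $2$. The first bidder in the list is outside $Z$ with probability $1/2$, and
every other bidder has valuation at most $v^{(2)}$. Therefore
\[
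\E[W(\vals_{-Z}^{>h})]\le\tfrac12\E[v^{(1)}]+2R_3+2MR_2 .
\]
Corollary~\ref{cor:main} and~\eqref{eq:sample} now give
\[
\tfrac38\,\OPT(\Fs)\le R_1+2MR_2+3R_3+\tfrac12\E[v^{(1)}].
\]
Since $M\ge2$, this implies
$\OPT(\Fs)\le16M\cdot\frac{R_1+R_2+R_3}{3}+\frac43\E[v^{(1)}]$.
\end{proof}

In particular, for a total order the {\sc LC} auction is an
$O(\log\log n)$-approximation for every ordered prior with
$\E[v^{(1)}]\le\OPT(\Fs)/4$. Because it includes the Vickrey auction, the same is
true whenever $\E[v^{(1)}]=O(\E[v^{(2)}])$.

\subsection{Lower bounds}

The idea is that stochastic dominance says almost nothing about groups of bidders
whose sizes grow quickly. Each group can then have its own hidden price, with the
hidden prices arranged to give the equal-revenue distribution of~\cite{G+06}.

\begin{theorem}\label{thm:lower}
Let $R,t\ge1$ be integers, let $B=R\,2^{R+1}$, and let $n\ge B^{tB}$. For every
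digital goods auction with $n$ totally ordered bidders, there is a stochastically
ordered prior $\Fs$, with valuations in $[0,1]$, such that $\OPT(\Fs)\ge t$ and
the auction's expected revenue is at most $4t/R$.
\end{theorem}

\begin{proof}
Form consecutive groups $j=1,\ldots,tB$, where group $j$ has $B^{j-1}$ bidders.
All remaining bidders come last and have valuation $0$. Let $a_j=B^{-j}$. Given
numbers $k_j\in\{1,\ldots,R\}$, each bidder in group $j$ independently has
valuation $2^{-k_j}$ with probability $a_j2^{k_j}$, valuation $1$ with probability
$a_j/R$, and valuation $0$ otherwise.

A bidder in group $j$ has a positive valuation with probability at most
$2^{R+1}a_j$. For $j\ge2$ this equals $a_{j-1}/R$, the probability that a bidder in
the previous group has valuation $1$. So the prior is stochastically ordered for
every choice of the $k_j$. Posting the price $2^{-k_j}$ to group $j$ earns at least
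$B^{j-1}a_j=1/B$, and hence $\OPT(\Fs)\ge t$.

Now draw the $k_j$ independently and uniformly. We may assume that the auction
offers each bidder a random price that depends only on the other
bids~\cite{G+06}. Fix a bidder $i$ in group $j$. Given $k_j$, some other member of
the group has a positive valuation with probability at most
$B^{j-1}2^{R+1}a_j=1/R$. This event is independent of $v_i$ given $k_j$, and
$\E[v_i\mid k_j]\le2a_j$. So it contributes at most $2a_j/R$ to the expected
payment of $i$.

Otherwise, $i$ faces the price that the auction offers when the rest of its group
bids $0$. That price is independent of $k_j$ and $v_i$. If it lies in
$(2^{-k-1},2^{-k}]$ for an integer $k\ge0$, then it is at most $v_i$ with
probability at most $(a_j/R)(1+2+\cdots+2^k)\le2^{k+1}a_j/R$. A price above $1$ is
never accepted. So this case also contributes at most $2a_j/R$. Summing over the
bidders, the expected revenue is at most $4t/R$, and some choice of the $k_j$ does
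no better than this average.
\end{proof}

Taking $t=4$ allows $R=\Omega(\log\log n)$, while
$\OPT(\Fs)-2\E[v^{(1)}]\ge2$. Thus Theorem~\ref{thm:small} is tight up to a
constant factor for a total order.\footnote{The hard distributions are irregular.
The theorem shows that the constant-factor guarantee under stochastic dominance
mentioned in~\cite{KLR12} needs some further restriction on the distributions.}
Taking $R$ to be a large constant allows $t=\Omega(\log n)$. Thus any auction that
guarantees a constant fraction of $\OPT(\Fs)$, less a multiple of $\E[v^{(1)}]$,
needs that multiple to be $\Omega(\log n)$. Finally, the same proof applies to
$tB$ groups of one bidder each, with $a_j=1/B$ and no order among them. This shows
that the term $\log w$ is necessary for some partial orders of width $w$.

\end{document}
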